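# A three dimensional ball quotient and regular graphs on six vertices

Claude

*Autonomous unpublished manuscript*

## Introduction

Generators and relations for a ring of modular forms are rarely known when the modular variety is of general type. Freitag and Salvati Manni [FS1] found them for a Picard modular threefold of level three. Their proof uses Borcherds products, the values of these products at 4860 cusp classes, Gröbner bases, a dimension formula from the Selberg trace formula, and Serre's normality criterion. Several steps are carried out with MAGMA and SINGULAR. We know of no other proof. In this paper we give one that needs none of these tools and can be checked by hand.

Let $\zeta=e^{2\pi i/3}$ and $\mathcal E=\mathbb Z[\zeta]$. Let $G_3$ be the unitary group of the lattice $M=\mathcal E^4$ with the form
$$\langle z,w\rangle=\bar z_0w_0-\bar z_1w_1-\bar z_2w_2-\bar z_3w_3,$$
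and let $G_3[a]$ be the kernel of reduction modulo $a$. The main result of [FS1] presents the ring $A(G_3[3])$ of modular forms by 15 generators of weight one and 10 generators of weight two. It also gives the dimensions in all weights. We state it as Theorem 4.2.

Our starting point is that the modular variety of $G_3[\sqrt{-3}]$ is the Segre cubic, the moduli space of six points on a line. The invariants of six points are generated by 15 determinants $p_{ij}$. Unique factorization will show that the forms of level three and weight $k$ are the linear combinations of the expressions
$$\prod_{i<j}p_{ij}^{\gamma_{ij}/3},$$
where $\gamma$ is a $k$-regular graph on six vertices. The 25 generators are the 15 perfect matchings and the 10 pairs of disjoint triangles. The relations are identities between graphs and multiples of Plücker relations. The dimension formula is an average of the Cayley–Sylvester formula.

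From [FS1] we take only the notation and the statements to be proved. The one special result that we quote is the description of the Segre cubic as a ball quotient (Theorem 2.1). It goes back to Deligne–Mostow [DM] and Hunt–Weintraub [HW], and it says nothing about level three. A stronger form of it is also an input of [FS1].

Several ideas come from earlier work. Kummer coverings that are ball quotients are due to Hirzebruch [Hi], and Hunt [Hu] used one in his study of the Segre cubic. Matsumoto [Ma] found 15 theta constants whose cubes give the map to the Segre cubic. Splitting an abelian covering by characters is standard [Pa]. The use of graphs for invariants goes back to Kempe, and the application of Hall's theorem in Lemma 1.1 follows the proof of Kempe's theorem in [HMSV]. Proposition 2.3 is known [FS1], and our proof of it is related to the Jacobian argument in [FS2, Section 4].

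## 1. Six points on the line

A *graph* is a vector $\gamma$ of 15 non-negative integers, indexed by the edges $e=ij$ of the complete graph on $\{1,\dots,6\}$. The valence of the vertex $i$ is $v_i(\gamma)=\sum_j\gamma_{ij}$. We call $\gamma$ *regular of weight $k$* if all valences equal $k$. The regular graphs of weight one are the 15 *matchings*. A *splitting* is a partition of the vertices into two triples. Each of the 10 splittings defines a *pair of triangles*, which is regular of weight two.

**1.1 Lemma.** *Suppose that a graph contains neither a matching nor a pair of triangles. Then there are disjoint sets $I,N$ of vertices with $|I|>|N|$ such that every edge meeting $I$ joins $I$ to $N$.*

**Corollary.** *Every regular graph is a sum of matchings and pairs of triangles.*

*Proof.* Suppose that a permutation $\sigma$ joins every vertex $i$ to a neighbour $\sigma(i)$. It has no fixed point, so it consists of even cycles or of two 3-cycles. This gives a matching or a pair of triangles. Hence no such $\sigma$ exists, and Hall's marriage theorem gives a set $I_0$ whose set $N_0$ of neighbours is smaller than $I_0$. Take $I=I_0\setminus N_0$ and $N=N_0\setminus I_0$.

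The total valence of $I$ is at most that of $N$. This is impossible in a regular graph of positive weight, so the corollary follows by induction on the weight. □

Let $P$ be the ring of $\mathrm{SL}_2$-invariant polynomials in six vectors of $\mathbb C^2$. Let $P_d$ be its part of multidegree $d\in\mathbb Z^6$. We use two classical facts [Do], [DO].

(a) The determinants $p_{ij}=-p_{ji}$ generate $P$. Defining relations are
$$p_{ab}p_{cd}-p_{ac}p_{bd}+p_{ad}p_{bc}=0.$$
So $P_d$ is spanned by the $p^\gamma=\prod_{i<j}p_{ij}^{\gamma_{ij}}$ for which $\gamma$ has valences $d$.

(b) The ring $S=\bigoplus S_k$ with $S_k=P_{(k,\dots,k)}$ is the homogeneous coordinate ring of the Segre cubic $\mathcal S\subset\mathbb P^4$. Its singularities are ten nodes, which span $\mathbb P^4$. They correspond to the splittings: at a node the points of each triple coincide. The smooth locus $\mathcal S^0$ is the quotient, by the free action of $\mathrm{PGL}_2$, of the open set in $(\mathbb P^1)^6$ where no three points coincide. The equations $p_e=0$ define the 15 planes $E_e$ on $\mathcal S$.

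The complement of this open set has codimension two, and $\mathrm{SL}_2$ is connected and has no characters. This gives a third fact.

(c) The ring $P$ is factorial. Its multihomogeneous primes correspond to the prime divisors of $\mathcal S$. The divisor of $h\in S_k$ is given by the prime factorization of $h$ in $P$.

## 2. The congruence group of level $\sqrt{-3}$

Put $\Gamma=G_3[\sqrt{-3}]$. The units of $\mathcal E$ that are congruent to 1 modulo $\sqrt{-3}$ are the powers of $\zeta$. These are the scalars in $\Gamma$, and $\det(g)^3=1$ for all $g\in\Gamma$.

Let $\tilde{\mathcal B}\subset\mathbb C^4$ be the cone $\langle z,z\rangle>0$, and let $\mathcal B$ be its image in $\mathbb P^3$, the ball. A modular form of weight $k$ and character $\chi$ is a holomorphic function on $\tilde{\mathcal B}$ with
$$f(\lambda z)=\lambda^{-k}f(z),\qquad f(gz)=\chi(g)f(z).$$
By Koecher's principle no condition at the cusps is needed. For a group $G$ we write $[G,k]$ for the forms with trivial character, and $A(G)=\bigoplus[G,k]$. We use two standard constructions.

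*Roots.* Suppose that the weight and the divisor of a meromorphic form are divisible by $n$. Since $\mathcal B$ is simply connected, the form is the $n$-th power of a meromorphic form with some character.

*Poincaré series.* Let $\chi$ be a character of $\Gamma$ of finite order. For all large $k$ with $\chi(\zeta\cdot\mathrm{id})=\zeta^{-k}$ there is a non-zero form of weight $k$ and character $\chi$. One takes $\sum_{g\in\Gamma}\chi(g)^{-1}\langle w,gz\rangle^{-k}$, where only the scalars fix the line through $w\in\tilde{\mathcal B}$. At $z=w$ the three scalar terms dominate as $k\to\infty$.

The space $V=M/\sqrt{-3}M=\mathbb F_3^4$ carries an induced symmetric form $(\cdot,\cdot)$. It contains 15 pairs $\pm\alpha$ of *short* vectors, meaning $(\alpha,\alpha)=-1$. It also contains 15 pairs $\pm b$ with $(b,b)=1$. For $a\in M$ with $\langle a,a\rangle=-1$, the *triflection*
$$z\longmapsto z+(1-\zeta)\langle a,z\rangle a$$
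lies in $\Gamma$. It fixes the *mirror* $a^\perp$ pointwise and multiplies the linear form $\langle a,z\rangle$ by $\zeta$. Let $H_\alpha$ be the union of the mirrors for which $a$ reduces to $\pm\alpha$.

**2.1 Theorem** ([HW], [Hu, Chapter 3]; for this formulation see [Ko, Section 3])**.** *The Baily–Borel compactification of $\mathcal B/\Gamma$ is isomorphic to $\mathcal S$. The boundary points correspond to the nodes. The images of the 15 divisors $H_\alpha$ correspond bijectively to the 15 planes.*

Let $\pi:\mathcal B\to\mathcal S^0$ be the projection. We write $H_e$ for the divisor $H_\alpha$ that lies over $E_e$.

**2.2 Lemma.** *We have $\pi^*E_e=3H_e$, and $\pi$ ramifies along no other divisor.*

*Proof.* Let $g\in\Gamma$ be non-scalar and fix a hypersurface of $\mathcal B$ pointwise. Then $g$ has an eigenvalue of multiplicity three. This eigenvalue lies in $\mathbb Q(\zeta)$, so it is a unit of $\mathcal E$ congruent to 1. After multiplication by a scalar of $\Gamma$, the element $g$ therefore fixes $a^\perp$ pointwise for a primitive $a\in M$ of negative norm. Then $ga=\eta a$ with $\eta=\det g=\zeta^{\pm1}$.

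Since $M$ is unimodular, some $z\in M$ has $\langle a,z\rangle=1$. The vector $gz-z=(\eta-1)a/\langle a,a\rangle$ lies in $\sqrt{-3}M$, which forces $\langle a,a\rangle=-1$. So $g$ is a triflection or the inverse of one. □

**2.3 Proposition.** *There is an injective ring homomorphism $\varphi:S\to A(\Gamma)$ with $\varphi(S_k)=[\Gamma,3k]$ for all $k\in\mathbb Z$ and $\operatorname{div}\varphi(h)=\pi^*\operatorname{div}h$.*

*Proof.* Fix a non-zero $\ell\in S_1$. The canonical bundle of $\mathcal S$ is $\mathcal O(-2)$, and $\sum E_e$ is the divisor of $\prod p_e\in S_5$. Hence there is a rational tricanonical form with divisor $4\operatorname{div}\ell-2\sum E_e$. By Lemma 2.2 and the ramification formula, its pull-back has divisor
$$4\pi^*\operatorname{div}\ell-6\sum H_e+3\cdot2\sum H_e=4\pi^*\operatorname{div}\ell.$$
Since $\det^3=1$, this pull-back is a modular form of weight 12 with trivial character. Let $F$ be a fourth root of it. Then $F$ has weight 3, divisor $\pi^*\operatorname{div}\ell$, and a character $\chi$ with $\chi^4=1$.

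For $h\in S_k$ put $\varphi(h)=F^k\pi^*(h/\ell^k)$. Conversely, let $f$ be a form of weight $3k$ and character $\chi^k$. Then $f/F^k$ descends to a meromorphic function on $\mathcal S^0$ with divisor at least $-k\operatorname{div}\ell$. As $\mathcal S$ is a normal hypersurface, $f$ lies in $\varphi(S_k)$.

It remains to show that $\chi=1$. Choose a non-zero $f\in[\Gamma,3k]$ with $k$ odd. Then $f^4=\varphi(h)$ for some $h\in S_{4k}$. The ramification indices are odd, so $\operatorname{div}h$ is divisible by 4. By (c) we have $h=h_1^4$ with $h_1\in S_k$. Thus $f$ is proportional to $\varphi(h_1)$. This gives $\chi^k=1$ and hence $\chi=1$. □

## 3. The congruence group of level three

Let $L\subset\mathbb Z^{15}$ be the lattice of vectors whose six valences are equal. For $\gamma\in L$ of weight $k$, the expression $p^\gamma$ is a quotient of homogeneous elements of $S$. So $\varphi(p^\gamma)$ is a meromorphic form of weight $3k$ with divisor $3\sum\gamma_eH_e$. We choose cube roots on a basis of $L$ and extend multiplicatively. This gives forms $x^\gamma$ of weight $k$ with
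$$x^{\gamma+\gamma'}=x^\gamma x^{\gamma'},\qquad x^{3\gamma}=\varphi(p^\gamma),\qquad\operatorname{div}x^\gamma=\sum\gamma_eH_e.$$
The character of $x^\gamma$ depends only on $\gamma$ modulo 3. It also determines $\gamma$ modulo 3, because the order of vanishing shows that a triflection with mirror in $H_e$ multiplies $x^\gamma$ by $\zeta^{\gamma_e}$.

Let $R_k$ be the set of all $r\in\{0,1,2\}^{15}$ whose valences are congruent to $k$ modulo 3. For $r\in R_k$ define $d=d(r,k)$ by
$$d_i=\frac{k-v_i(r)}3.$$
The regular graphs of weight $k$ that are congruent to $r$ are the $r+3\nu$, where $\nu$ is a graph with valences $d$. Let $W_{r,k}$ be the span of the corresponding forms $x^{r+3\nu}$. For fixed $k$ the non-zero spaces $W_{r,k}$ have different characters, so their sum is direct.

**3.1 Lemma.** *The assignment $p^\nu\mapsto x^{r+3\nu}$ defines an isomorphism $P_{d(r,k)}\to W_{r,k}$. Every non-zero form of weight $k$ on $\Gamma$ whose character satisfies $\chi^3=1$ lies in one of the $W_{r,k}$.*

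*Proof.* If there is no graph with valences $d$, both spaces are zero. Otherwise fix one such graph $\nu_0$. The map is $h\mapsto x^{r+3\nu_0}\varphi(h/p^{\nu_0})$, so it is well defined and bijective. The cube of the image of $h$ is $\varphi(p^rh^3)$.

Now let $f$ be a form as in the statement. Then $f^3=\varphi(h_1)$ with $h_1\in S_k$. By Lemma 2.2 and (c), every prime other than the $p_e$ occurs in $h_1$ with exponent divisible by 3. Hence $h_1=p^rh^3$ with $r\in\{0,1,2\}^{15}$ and $h$ multihomogeneous. Comparing degrees gives $r\in R_k$ and $h\in P_{d(r,k)}$. So $f$ is the image of $h$ up to a cube root of unity. □

**3.2 Theorem.** *We have*
$$[G_3[3],k]=\bigoplus_{r\in R_k}W_{r,k}.$$
*Moreover, three short vectors are pairwise orthogonal exactly when their edges form a matching.*

*Proof.* Write $g\in\Gamma$ as $1+(1-\zeta)N_g$. Reducing $N_g$ modulo $\sqrt{-3}$ gives a homomorphism from $\Gamma$ to the additive group $\operatorname{End}V$, with kernel $G_3[3]$. So $\Gamma/G_3[3]$ is abelian of exponent 3. By Lemma 3.1 the left side is contained in the right side.

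For the converse, let $b\in V$ satisfy $(b,b)=1$. Its orthogonal complement is isometric to $-y_1^2-y_2^2-y_3^2$. It therefore contains exactly three pairs of short vectors, and these are pairwise orthogonal. Comparing discriminants shows that every orthogonal triple arises in this way from a unique $\pm b$. Define a character of $\Gamma/G_3[3]$ by
$$\chi_b(g)=\zeta^{-\operatorname{tr}N_g-(b,N_gb)}.$$
On the triflection along $a$ its value is $\zeta^{1-(a,b)^2}$. This is $\zeta$ if $(a,b)=0$, and 1 otherwise.

There is a non-zero Poincaré series with character $\chi_b$. It lies in some $W_{r,k}$. The values on triflections show that $r$ consists of the three edges of our triple, each with multiplicity one. The valences of $r$ are congruent modulo 3, are at most 3, and have sum 6. Two vertices of valence 3 would need five edges, so all valences are 1. Thus $r$ is a matching, and $x^r$ has character $\chi_b$.

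The 15 pairs $\pm b$ give all 15 matchings. This proves the last assertion, and it shows that $x^m$ is invariant under $G_3[3]$ for every matching $m$. Every pair of triangles is an integral combination of matchings, as the formulae for the $C_j$ in the next section show. By the corollary to Lemma 1.1, all $x^\gamma$ with $\gamma$ a regular graph are invariant. □

**3.3 Lemma.** *For every $g\in G_3$ there is a permutation $\sigma$ of the vertices such that $x^\gamma(gz)$ is a constant multiple of $x^{\sigma\gamma}(z)$ for all $\gamma$. Every permutation occurs.*

*Proof.* Two orthogonal short vectors extend to an orthogonal triple, since a non-degenerate plane over $\mathbb F_3$ represents $-1$. So orthogonality means that the edges are disjoint, and $g$ permutes the edges in a way that preserves disjointness. The six stars are the only sets of five pairwise meeting edges. Hence $g$ acts through a permutation of the vertices. The two forms in question then have the same weight and divisor, so they are proportional.

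Let $a^\perp$ be a mirror in $H_e$. The reflection $z\mapsto z+2\langle a,z\rangle a$ fixes $e$ and the six edges disjoint from $e$, and it moves the other edges. It therefore induces the transposition of the ends of $e$. □

## 4. The algebra of modular forms

We write $(12|34|56)$ for the form $x^\gamma$ of a matching, and $(123|456)$ for that of a pair of triangles. Put
$$\begin{array}{lll}
B_1=(12|34|56),&B_2=(15|26|34),&B_3=-(16|25|34),\\
B_4=(12|35|46),&B_5=-(12|36|45),&B_6=(13|24|56),\\
B_7=-(14|23|56),&B_8=-(15|23|46),&B_9=-(15|24|36),\\
B_{10}=(14|26|35),&B_{11}=(13|26|45),&B_{12}=(13|25|46),\\
B_{13}=-(14|25|36),&B_{14}=-(16|24|35),&B_{15}=(16|23|45).
\end{array}$$
By Theorem 3.2 these are forms of weight one with simple zeros along the 15 orthogonal triples. This property defines the forms $B_i$ of [FS1] up to constant factors. As in that paper, the choice of the factors is part of the assertion. Our numbering agrees with [FS1, Definition 8.1] when the mirrors numbered $1,\dots,15$ there correspond to the edges
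$$12,\ 34,\ 25,\ 15,\ 36,\ 46,\ 16,\ 26,\ 45,\ 35,\ 23,\ 24,\ 13,\ 14,\ 56.$$
This can be arranged by renumbering the six points. The forms of weight two in [FS1] now become
$$\begin{array}{ll}
C_1=B_2B_4B_{15}/B_8=-(126|345),&C_2=B_2B_{13}B_{15}/B_3=(145|236),\\
C_3=B_3B_6B_{10}/B_{14}=(134|256),&C_4=B_3B_5B_8/B_{15}=-(125|346),\\
C_5=B_8B_{13}B_{14}/B_9=(146|235),&C_6=B_5B_7B_{14}/B_{15}=-(124|356),\\
C_7=B_2B_6B_{15}/B_{11}=(156|234),&C_8=B_1B_8B_{11}/B_2=-(123|456),\\
C_9=B_6B_{13}B_{15}/B_7=(136|245),&C_{10}=B_2B_4B_6/B_1=(135|246).
\end{array}$$

Take variables $X_i$ and $Y_j$ for these forms. By Lemma 3.3 the group $G_3$ permutes the forms up to constant factors, and we let it act on the variables in the same way.

Take further variables $\xi_{ij}=-\xi_{ji}$. Let $\mathcal R$ be the algebra spanned by the monomials $\xi^\gamma=\prod_{i<j}\xi_{ij}^{\gamma_{ij}}$ with $\gamma$ regular. The substitution $X_i\mapsto B_i$, $Y_j\mapsto C_j$ factors as
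$$\mathbb C[X,Y]\xrightarrow{\ \psi\ }\mathcal R\longrightarrow A(G_3[3]).$$
Here $\psi$ sends each variable to the signed monomial given by the tables, and the second map is $\xi^\gamma\mapsto x^\gamma$. Put
$$Q_{abcd}=\xi_{ab}^3\xi_{cd}^3-\xi_{ac}^3\xi_{bd}^3+\xi_{ad}^3\xi_{bc}^3.$$
By Lemma 3.1 and (a), *the kernel of the second map is spanned by those products $\xi^\mu Q_{abcd}$ that lie in $\mathcal R$.*

The next proposition lists the twelve relations of [FS1, Proposition 9.1], labelled by weight and type.

**4.1 Proposition.** *The following binomials lie in the kernel of $\psi$:*
$$\begin{array}{ll}
\text{3.I}&X_1X_{13}X_{15}-X_3X_5X_7,\\
\text{3.III}&Y_2X_1-X_2X_5X_7,\\
\text{4.I}&X_4X_6X_{13}X_{15}-X_5X_7X_{12}X_{14},\\
\text{4.III}&Y_1Y_2-X_2X_5X_{10}X_{15}.
\end{array}$$
*Each of the following trinomials is mapped by $\psi$ to $\pm\xi^\mu Q_{abcd}$, where $\mu$ is written as a product of edges.*

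| | trinomial | $abcd$ | $\mu$ |
|---|---|---|---|
| 3.II | $X_2^3-X_{10}^3+X_{11}^3$ | 1345 | $26^3$ |
| 4.II | $Y_1X_1^2-X_6^2X_{11}X_{14}-X_7^2X_{10}X_{15}$ | 1234 | $56^2\cdot16\cdot26\cdot35\cdot45$ |
| 5.I | $Y_1^2X_1-X_6X_{11}^2X_{14}^2-X_7X_{10}^2X_{15}^2$ | 1234 | $56\,(16\cdot26\cdot35\cdot45)^2$ |
| 5.II | $Y_4X_3X_9X_{13}-Y_7X_1X_7X_8+X_2^2X_4X_{10}X_{14}$ | 2356 | $14\cdot12\cdot16\cdot24\cdot46\,(15\cdot34)^2$ |
| 5.III | $-Y_1Y_6X_4+Y_2Y_7X_8+Y_3Y_9X_{12}$ | 1235 | $46\cdot14\cdot24\cdot34\cdot45\cdot16\cdot26\cdot36\cdot56$ |
| 6.I | $Y_4^3-X_3^3X_8^3+X_2^3X_{12}^3$ | 1236 | $(15\cdot25\cdot34\cdot46)^3$ |
| 6.II | $Y_9X_5X_6X_{12}X_{15}+X_1X_3^2X_8X_9^2-X_4X_7X_{13}^2X_{14}^2$ | 1345 | $12\cdot23\cdot46\cdot56\,(16\cdot36\cdot24\cdot25)^2$ |
| 6.III | $-Y_5X_4X_8X_{14}X_{15}+Y_8X_6X_7X_8X_{12}+X_5X_8^3X_9X_{13}$ | 1356 | $12\cdot14\cdot15\cdot24\cdot25\cdot45\,(23\cdot46)^3$ |

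*In particular, all twelve polynomials are relations between the $B_i$ and $C_j$.*

*Proof.* Insert the tables and collect the edges. For instance, 3.II becomes
$$\xi_{26}^3\,(\xi_{15}^3\xi_{34}^3-\xi_{14}^3\xi_{35}^3+\xi_{13}^3\xi_{45}^3).\qquad\square$$

**4.2 Theorem** ([FS1, Theorem 9.2])**.**

1. *The forms $B_1,\dots,B_{15},C_1,\dots,C_{10}$ generate $A(G_3[3])$.*
2. *The $G_3$-orbits of the polynomials in Proposition 4.1 generate the ideal of relations.*
3. *The natural map $\mathbb Q[B,C]\otimes_{\mathbb Q}\mathbb C\to A(G_3[3])$ is an isomorphism.*
4. *Every form of weight at least 7 is a polynomial in the $B_i$.*
5. *The dimension of $[G_3[3],k]$ is 0 for $k<0$. It is $1,\ 15,\ 130,\ 750,\ 3115$ for $k=0,\dots,4$. For $k>4$ it is*
$$\frac{729}2(k-1)(k-2)(k-3)+810=-1377+\frac{8019}2k-2187k^2+\frac{729}2k^3.$$

The arXiv version of [FS1] prints the dimension in weight one as 10. This is a misprint for 15, the value found in Section 11 of that paper.

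The method also gives the dimensions of the spaces of cusp forms.

**4.3 Theorem** ([FS1, Theorem 9.3])**.** *The $C_j$ are cusp forms. The cusp forms have codimension $15,\ 120,\ 405,\ 765$ in $[G_3[3],k]$ for $k=1,\dots,4$, and codimension $810$ for $k>4$.*

The map $\psi$ is surjective by the corollary to Lemma 1.1, and $\mathcal R\to A(G_3[3])$ is surjective by Theorem 3.2. This proves part 1 of Theorem 4.2. The map $\psi$ is defined over $\mathbb Q$, and the kernel of the second map is spanned by rational elements. This proves part 3. Parts 2, 4 and 5 are proved in the next three sections.

## 5. The proof of the main result, relations

Let $\mathcal J$ be the ideal generated by the orbits. The monomials of a listed binomial or trinomial, viewed as modular forms, satisfy only one linear relation up to a factor. So Lemma 3.3 has the following consequence. Up to constant factors, the orbit of a relation consists of the relations obtained from it by permuting the six vertices and adjusting signs. We first show that $\mathcal J$ contains the kernel of $\psi$.

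For a splitting $T$ and a regular graph $\gamma$ of weight $k$, let $\delta_T(\gamma)$ be the number of edges inside one triple of $T$, minus $k$. The choice of the triple does not matter, and $\delta_T$ is additive. Its values on the generators are as follows.

- It is $1$ on the pair of triangles of $T$, and $-1$ on the other nine pairs.
- It is $0$ on the nine matchings that have exactly one edge between the two triples, and $-1$ on the other six.

We call $\max_T\delta_T(\gamma)$ the *defect* of $\gamma$. We index the variables by splittings and matchings when this is convenient.

**5.1 Lemma.** *Modulo the orbits of 3.III and 4.III, every monomial in $X,Y$ agrees up to sign with a monomial in the $X_i$ alone, or with a monomial*
$$Y_T^n\prod_{\delta_T(m)=0}X_m^{n_m},\qquad n>0.$$
*In the first case its graph has defect at most 0. In the second case the defect is $n$, and the graph determines $T$ and all the exponents.*

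*Proof.* The orbit of 3.III turns every product $Y_TX_m$ with $\delta_T(m)=-1$ into a product of $X$'s. The orbit of 4.III does the same for every $Y_TY_{T'}$ with $T\ne T'$. Each step lowers the degree in the $Y_j$, so the process ends in one of the two forms.

In the second case $\delta_T=n$, and all other $\delta_{T'}$ are negative. The $n_m$ are the multiplicities of the nine edges between the triples of $T$. □

**5.2 Lemma.** *Two monomials in the $X_i$ with the same graph agree up to sign modulo the orbits of 3.I and 4.I.*

*Proof.* We use Sylvester's classical description of the outer automorphism of $S_6$. There are six ways to divide the 15 edges into five matchings, and $S_6$ acts on them as the full symmetric group. In our numbering of the matchings they are
$$\begin{array}{lll}
F_1=\{1,8,11,13,14\},&F_2=\{1,9,10,12,15\},&F_3=\{2,5,7,12,14\},\\
F_4=\{2,4,6,13,15\},&F_5=\{3,4,7,9,11\},&F_6=\{3,5,6,8,10\}.
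\end{array}$$
Write $[uv]$ for the variable of the matching common to $F_u$ and $F_v$. Up to signs and permutations of the indices, 3.I and 4.I are the moves
$$[12][13][23]\leftrightarrow[45][46][56],\qquad[12][13][14][15]\leftrightarrow[26][36][46][56].$$

Let $n_{uv}$ be the exponent of $[uv]$ in the first monomial minus its exponent in the second. The three matchings through an edge divide the six indices into three pairs, and all 15 such divisions occur. Equality of the graphs therefore says that $n_{uv}+n_{wx}+n_{yz}=0$ for every division. It follows that $n_{uv}+n_{wx}=n_{uw}+n_{vx}$. Hence $n_{uv}=c_u+c_v$ for rational numbers $c_u$ with $\sum c_u=0$.

We may assume that $c\ne0$ and $c_1\ge\dots\ge c_6$. Then $c_1+c_2>0>c_5+c_6$. So $[12]$ divides the first monomial and $[56]$ divides the second. There are three cases.

- If $c_2+c_3>0$, the first monomial is divisible by $[12][13][23]$. After the first move, both monomials are divisible by $[56]$.
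- If $c_4+c_5<0$, we argue in the same way with the second monomial.
- Otherwise $c_2=\dots=c_5=0<c_1$. The first monomial is divisible by $[12][13][14][15]$. After the second move, both monomials are divisible by $[56]$.

Cancel the common factor and use induction on the degree. □

The kernel of $\psi$ is spanned by the suitably signed differences of monomials with the same graph. By Lemmas 5.1 and 5.2 it lies in $\mathcal J$. It remains to show that every element $\xi^\mu Q_{abcd}$ of $\mathcal R$ lies in the ideal $\psi(\mathcal J)$.

Let $k$ be the weight of this element, and let $s,t$ be the other two vertices. The graph $\mu$ has valence $k-3$ at $a,b,c,d$ and valence $k$ at $s,t$. If $\mu$ contains a matching or a pair of triangles, we split off that factor and use induction on $k$. The other case is described by the next lemma.

**5.3 Lemma.** *If $\mu$ contains neither a matching nor a pair of triangles, then every edge of $\mu$ meets $s$ or $t$.*

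*Proof.* This is clear for $k=3$, so let $k>3$. Take $I$ and $N$ from Lemma 1.1. We have $|N|\le2$. The total valence of $I$ is at most that of $N$, although $|I|>|N|$. So $N$ contains more of the vertices $s,t$ than $I$ does. Thus $I\subset\{a,b,c,d\}$ and, say, $s\in N$.

If also $t\in N$, then $|I|\ge3$. An edge inside $\{a,b,c,d\}$ would meet $I$ without meeting $N$, which is impossible.

If $t\notin N$, no edge lies inside $I\cup\{t\}$. So the number of edges that meet this set is
$$(k-3)|I|+k\ \ge\ 3k-6.$$
But $\mu$ has only $3k-6$ edges. Hence $|I|=2$ and $N=\{s\}$, and every edge meets $I\cup\{t\}$. The edges that meet $I$ end in $s$. □

In this situation put $n_i=\mu_{is}$ for $i\in\{a,b,c,d\}$. The valences give
$$\mu_{it}=k-3-n_i,\qquad\mu_{st}=6-k,\qquad n_a+n_b+n_c+n_d=2(k-3).$$
So $3\le k\le6$. Up to permutations of $a,b,c,d$ and of $s,t$ there are nine possibilities for $(n_a,n_b,n_c,n_d)$. Seven of them occur in Proposition 4.1:

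| 0000 | 1100 | 2200 | 2110 | 1111 | 3300 | 2211 |
|---|---|---|---|---|---|---|
| 3.II | 4.II | 5.I | 5.II | 5.III | 6.I | 6.II |

The other two are 3210 and 3111, both with $k=6$. For these we multiply the identity
$$\xi_{as}^3Q_{abcd}=\xi_{ab}^3Q_{acds}-\xi_{ac}^3Q_{abds}+\xi_{ad}^3Q_{abcs}$$
by $\xi^\mu/\xi_{as}^3$. The three cofactors on the right contain the matchings $ab|cs|dt$, $ac|bs|dt$ and $ad|bs|ct$ respectively. So the induction applies to each term. This proves part 2 of Theorem 4.2. We also see that 6.III is redundant.

## 6. The proof of the main result, large weights

Let $\gamma$ be regular of weight $k\ge7$ and defect $n$. If $n\le0$, then $x^\gamma$ is a product of the $B_i$ up to sign, by Lemma 5.1. For $n>0$ we shall express $x^\gamma$ by forms of smaller defect. Part 4 then follows by induction.

Let $T=\{1,2,3\}\cup\{1',2',3'\}$ be the splitting from Lemma 5.1. The multiplicities $n_{ij}$ of the edges $ij'$ form a $3\times3$ matrix with total sum $k-2n$. Let $a_i$ be its row sums and $b_j$ its column sums. Let $s_{ij}$ be the sum of the four entries outside row $i$ and column $j$.

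Inside the triples, the edges opposite to $i$ and to $j'$ have multiplicities $n+a_i$ and $n+b_j$. The other nine splittings $T_{ij}$ arise from $T$ by exchanging $i$ and $j'$. The values of $\delta$ on the generators give $\delta_{T_{ij}}(\gamma)=-n-s_{ij}$.

**6.1 Lemma.** *After renumbering rows and columns we have*
$$n+a_1\ge3,\qquad n+b_1\ge3,\qquad2n+s_{ij}\ge4\quad\text{for all }i,j\ne1.$$

*Proof.* For $n\ge2$ the last condition is automatic. The first two can be arranged because $\sum(n+a_i)=\sum(n+b_j)=k+n>6$.

Let $n=1$. We need $a_1,b_1,s_{ij}\ge2$. By decreasing entries we may assume that the total sum is 5. If some entry is at least 2, we move it to position $(1,1)$. So assume that all entries are 0 or 1. If a row consists of three ones, we make it the first row and take a first column with sum at least 2. A column of three ones is treated in the same way.

In the remaining case the row sums and the column sums are $2,2,1$. The two rows and two columns with sum 2 meet in a block with sum at least 3. This block therefore contains at most one zero. The number $s_{ij}=5-a_i-b_j+n_{ij}$ is at least 2 except at such a zero. We choose the position $(1,1)$ in the block, and at the zero if there is one. □

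The edges $23$ and $2'3'$ now have multiplicity at least 3. The Plücker relation gives $x^\gamma=\pm x^{\gamma'}\pm x^{\gamma''}$, where three copies of these two edges are replaced by three copies of $22',33'$ or of $23',32'$. This lowers $\delta_T$ by 3. It does not raise $\delta_{T_{ij}}$ if $i=1$ or $j=1$. It raises each remaining $\delta_{T_{ij}}$ to at most $3-n-s_{ij}$, which is less than $n$. So $\gamma'$ and $\gamma''$ have defect less than $n$, and part 4 is proved.

## 7. The proof of the main result, dimensions

By Theorem 3.2 and Lemma 3.1,
$$\dim[G_3[3],k]=\sum_{r\in R_k}\dim P_{d(r,k)}.$$
This is 0 for $k<0$ and 1 for $k=0$.

**The weights $1\le k\le4$.** We first count the regular graphs. A monomial of degree at most 4 in the $X_i$ admits at most one of the moves of Lemma 5.2. These moves identify 10 pairs of monomials in degree 3, and $150+15$ pairs in degree 4. Adding the graphs of positive defect from Lemma 5.1, we obtain
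$$15,\qquad120+10=130,\qquad680-10+90=760,\qquad3060-165+460=3355.$$

If $W_{r,k}\ne0$, all $d_i$ are 0 or 1. The graphs congruent to $r$ give independent forms unless $d$ has six or four ones.

- With six ones, 15 graphs span a space of dimension 5. Here $r$ is regular of weight $k-3$. This happens once for $k=3$ and 15 times for $k=4$.
- With four ones, 3 graphs span a space of dimension 2. Here $r$ has valences $k-3$ at four vertices and $k$ at the other two, $s$ and $t$. Since $r_{st}\le2$, we must have $k=4$, and $r$ has the type 1100 of Section 5. This happens $15\cdot6=90$ times.

The dimensions are therefore $15$, $130$, $760-10=750$ and $3355-150-90=3115$.

**The weights $k\ge5$.** We use the following form of the Cayley–Sylvester formula.

**7.1 Lemma.** *Let $d_1,\dots,d_6\ge-1$ have even sum $D$. For $I\subset\{1,\dots,6\}$ put $w_I=D/2+3-\sum_{i\in I}(d_i+1)$. Then $w_{I^c}=-w_I$, and*
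$$\dim P_d=-\frac1{12}\sum_{I:\ w_I\ge2}(-1)^{|I|}(w_I^3-w_I).$$

*Proof.* Write $\prod_i\frac{1-q^{d_i+1}}{1-q}=\sum c_jq^j$. The $c_j$ are the weight multiplicities of the $\mathrm{SL}_2$-module $\bigotimes\operatorname{Sym}^{d_i}\mathbb C^2$, which is zero if some $d_i=-1$. So
$$\dim P_d=c_{D/2}-c_{D/2-1}=c_{D/2}-c_{D/2+1}.$$
Hence $-2\dim P_d$ is the coefficient of $q^{D/2+1}$ in $(1-q)^{-4}\prod(1-q^{d_i+1})$. This coefficient is $\sum_{w_I\ge2}(-1)^{|I|}\binom{w_I+1}3$. □

Let $r\in R_k$. Its valences are at most 10, so $d_i>-2$. The sum $D$ is even because $3D=6k-2\sum r_e$. Thus the lemma applies. If $r(I)$ denotes the number of edges inside $I$, then
$$3w_I=(3-|I|)(k+3)+r(I)-r(I^c).\tag{1}$$

For $|I|=0,1,2$ this is at least $-6,-4,-4$ respectively. The value $-6$ would need $k=5$ and all $r_e=2$, but that $r$ is not in $R_5$. So $w_I\ge-1$ whenever $|I|\le2$. Since $w^3-w$ vanishes at $-1,0,1$, we may drop the condition $w_I\ge2$ for these sets. Their complements have $w_I\le1$ and contribute nothing.

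For $|I|=3$ we have $w_I\ge2$ only if $r_e=2$ inside $I$ and $r_e=0$ inside $I^c$. Then $w_I=2$, and the contribution is $1/2$. The other nine entries of $r$ form a matrix over $\mathbb F_3$ with row sums $k-4$ and column sums $k$. There are $3^4$ such matrices. So the 20 triples contribute $20\cdot81/2=810$ in total.

For the sets with $|I|\le2$ we average over $R_k$.

**7.2 Lemma.** *The set $R_k$ has $3^9$ elements. Any three coordinates $r_e$ are independent and uniformly distributed on it.*

*Proof.* Remove any three edges from the complete graph. The rest is connected, and with 12 edges it is not bipartite. So the equations $\varepsilon_i+\varepsilon_j=0$ along its edges have only the zero solution in $\mathbb F_3^6$. By duality, the valence map $\mathbb F_3^{12}\to\mathbb F_3^6$ is surjective. Hence every choice of the three removed coordinates has exactly $3^6$ completions in $R_k$. □

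Put $\kappa=k-2$. In terms of the centred variables $r_e-1$, equation (1) reads
$$3w_I=(3-|I|)\kappa+Z_I.$$
Here $Z_I$ is a sum of $N=15,10,7$ terms $\pm(r_e-1)$ for $|I|=0,1,2$. By Lemma 7.2 the means of $Z_I,Z_I^2,Z_I^3$ are $0,\ 2N/3,\ 0$. The mean of $27(w_I^3-w_I)$ is therefore
$$27\kappa^3+63\kappa,\qquad8\kappa^3+22\kappa,\qquad\kappa^3+5\kappa$$
in the three cases. Adding these with the coefficients $1,-6,15$ gives $-6(\kappa^3-\kappa)$. So the sets with $|I|\le2$ contribute
$$\frac{3^9}{12}\cdot\frac6{27}\,(\kappa^3-\kappa)=\frac{729}2(k-1)(k-2)(k-3).$$
This completes the proof of Theorem 4.2. □

## 8. Cusp forms

We prove Theorem 4.3. The space of cusp forms is stable under $\Gamma$, so we can treat each $W_{r,k}$ separately. Let $f\in W_{r,k}$ correspond to $h\in P_d$, so that $f^3=\varphi(p^rh^3)$. Then $f$ vanishes at the boundary points over a node exactly when $p^rh^3$ vanishes at that node.

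At the node of a splitting $T$, the determinant $p_e$ vanishes exactly when $e$ lies inside a triple. So $x^\gamma$ is non-zero there exactly when $\gamma$ is bipartite with respect to $T$. In particular the $C_j$ are cusp forms. The node imposes at most one linear condition on $W_{r,k}$, and none unless $r$ is bipartite with respect to $T$. A bipartite regular graph with $c$ components is bipartite with respect to $2^{c-1}$ splittings.

**The weights $k\le3$.** All $W_{r,k}$ have dimension at most one, except $W_{0,3}=\varphi(S_1)$. This space has dimension 5 and contains no non-zero cusp form, because the nodes span $\mathbb P^4$. For $k=1,2$ the codimension is the number of bipartite regular graphs, namely 15 and 120.

For $k=3$ and a fixed splitting, the bipartite regular graphs are the 55 non-negative integral $3\times3$ matrices with line sums 3. Six of them are divisible by 3, 18 have two components, and 31 are connected. The codimension is $5+10\cdot18/2+10\cdot31=405$.

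**The weights $k\ge4$.** There are $10\cdot81$ pairs $(T,r)$ with $r\in R_k$ bipartite with respect to $T$. The valences of such an $r$ are at most 6 and congruent to $k$, so they are at most $k$. Hence $r$ is congruent to a regular graph $\gamma$ of weight $k$ that is bipartite with respect to $T$.

We try to make $\gamma$ connected. If it is not, then some component is a $k$-fold edge $aa'$. If another edge $bb'$ has multiplicity at least 3, we replace three copies of $aa',bb'$ by three copies of $ab',ba'$. This keeps $r$, and it lowers the number of components because $k>3$. The process gets stuck only if $k=4$ and $\gamma$ is a fourfold edge together with a doubled quadrangle. There are 45 such graphs. For each of them $W_{r,4}$ has dimension one, so the two nodes concerned impose a single condition.

For every other $r$, each node concerned has a form in $W_{r,k}$ that is non-zero at this node and at no other. These conditions are therefore independent. The codimension is $810-45=765$ for $k=4$, and $810$ for $k>4$. □

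## References

[DM] Deligne, P., Mostow, G.D.: *Monodromy of hypergeometric functions and non-lattice integral monodromy,* Publ. Math. IHES **63**, 5–89 (1986)

[Do] Dolgachev, I.: *Lectures on invariant theory,* London Math. Soc. Lecture Note Series **296**, Cambridge University Press (2003)

[DO] Dolgachev, I., Ortland, D.: *Point sets in projective spaces and theta functions,* Astérisque **165** (1988)

[FS1] Freitag, E., Salvati Manni, R.: *A three dimensional ball quotient,* Math. Z. **276**, 345–370 (2014). The numbering used here is that of arXiv:1201.0131.

[FS2] Freitag, E., Salvati Manni, R.: *Vector-valued modular forms on a three-dimensional ball,* Trans. Amer. Math. Soc. **371**, 5293–5308 (2019), arXiv:1404.3057

[Hi] Hirzebruch, F.: *Arrangements of lines and algebraic surfaces,* in: Arithmetic and Geometry II, Progr. Math. **36**, 113–140 (1983)

[HMSV] Howard, B., Millson, J., Snowden, A., Vakil, R.: *The projective invariants of ordered points on the line,* arXiv:math/0505096

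[Hu] Hunt, B.: *The geometry of some special arithmetic quotients,* Lecture Notes in Math. **1637**, Springer (1996)

[HW] Hunt, B., Weintraub, S.H.: *Janus-like algebraic varieties,* J. Differential Geom. **39**, 509–557 (1994)

[Ko] Kondo, S.: *The Segre cubic and Borcherds products,* Fields Inst. Commun. **67**, 549–565 (2013), arXiv:1110.1126

[Ma] Matsumoto, K.: *Theta constants associated with the cyclic triple coverings of the complex projective line branching at six points,* arXiv:math/0008025

[Pa] Pardini, R.: *Abelian covers of algebraic varieties,* J. Reine Angew. Math. **417**, 191–213 (1991)
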